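\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\p}{{\rm P}}
\newcommand{\np}{{\rm NP}}
\newcommand{\conp}{{\rm coNP}}
\newcommand{\ph}{{\rm PH}}
\newcommand{\sat}{{\rm SAT}}
\newcommand{\diff}{{\rm DIFF}}
\newcommand{\codiff}{{\rm coDIFF}}
\newcommand{\sig}[1]{\Sigma^p_{#1}}
\newcommand{\del}[1]{\Delta^p_{#1}}
\newcommand{\sd}{\mathbin{\mathbf{\Delta}}}
\newcommand{\ttq}[2]{\p^{#1}_{#2\text{-tt}}}
\newcommand{\rank}{\operatorname{rank}}

\title{Translating Equality Downwards\\ from Polynomially Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hemaspaandra, Hemaspaandra, and Hempel proved that if $0<i<k$ and $\del i\sd\diff_m(\sig k)=\sig i\sd\diff_m(\sig k)$, then $\diff_m(\sig k)$ is closed under complementation. We show that their hypothesis brings all of $\p^{\sig k}$ down to $\diff_m(\sig k)$. We also treat $i=k$, and for the whole range we determine how far relativizable proofs can collapse the polynomial hierarchy. It collapses to $\p^{\sig k}$ if $m=1$ and to $\sig k\sd\diff_{m-1}(\sig{k+1})$ if $m>1$, and for every $k$ and $m>1$ an oracle shows that the latter bound is tight. In particular, whenever the boolean hierarchy over NP collapses it equals $\p^{\np}$, and in every relativized world in which one NP query is as good as two, one query captures the polynomial hierarchy.
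\end{abstract}

\section{Introduction}

Suppose that $m+1$ queries to a level of the polynomial hierarchy can be replaced by $m$ queries. What else must collapse? It is classical that any constant number of queries can then be replaced by $m$. More surprisingly, the equality can spread to a class lying below both of its sides. This is called a downward translation of equality. To state what is known, we need some notation.

\begin{definition}
\begin{enumerate}
\item $\del k=\p^{\sig{k-1}}$, and $\ttq{\cal C}{m}$ is the class of sets decidable in polynomial time with $m$ parallel queries to a set in $\cal C$.
\item ${\cal C}\sd{\cal D}$ is the class of symmetric differences of a set in $\cal C$ and a set in $\cal D$.
\item $\diff_1({\cal C})={\cal C}$, and $\diff_{m+1}({\cal C})$ consists of the sets $L_1-L_2$ with $L_1\in\cal C$ and $L_2\in\diff_m({\cal C})$. The complements of the sets in $\diff_m({\cal C})$ form $\codiff_m({\cal C})$.
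\end{enumerate}
\end{definition}

We use two standard facts. A set is in $\diff_m(\sig k)$ if and only if it is the symmetric difference of $m$ sets in $\sig k$, and these may be taken to be nested~\cite{CGH,KSW}. Also, $\ttq{\sig k}{m}=\p\sd\diff_m(\sig k)$~\cite{Wag}.

Our starting point is the following theorem of Hemaspaandra, Hemaspaandra, and Hempel. Its proof relativizes.

\begin{theorem}[\cite{HHH}]\label{t:hhh}
Let $m>0$ and $0<i<k$. If $\del i\sd\diff_m(\sig k)=\sig i\sd\diff_m(\sig k)$, then $\diff_m(\sig k)=\codiff_m(\sig k)$.
\end{theorem}

The conclusion collapses any \emph{constant} number of queries to $\sig k$. One would like to collapse polynomially many queries, and ideally the whole polynomial hierarchy. One would also like to say something when $i=k$, which includes the case of queries to NP. The strongest earlier results known to us are these.

\begin{theorem}\label{t:known}
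\begin{enumerate}
\item {\rm(\cite{HHHs,RW}, improving \cite{Kad,CK96,BCO})} If $\diff_m(\sig k)=\codiff_m(\sig k)$, then $\ph=\diff_m(\sig k)\sd\diff_{m-1}(\sig{k+1})$.
\item {\rm(Buhrman and Fortnow; see \cite[Proposition 9.4]{Mah}, and \cite{CK95} for parallel queries)} If $\diff_2(\np)=\codiff_2(\np)$, then $\p^{\np}=\diff_2(\np)$.
\item {\rm(\cite{BF,FPS})} If $\ttq{\np}{1}=\ttq{\np}{2}$, then $\p^{\np}=\ttq{\np}{1}$ and $\ph={\rm S}^p_2$.
\item {\rm(\cite{HHH,HHHj})} If $0<i<k-1$ and $\diff_s(\sig i)\sd\diff_m(\sig k)$ is closed under complementation, then so is $\diff_m(\sig k)$.
\item {\rm(\cite{Mah})} Relative to some oracle, $\diff_2(\np)=\codiff_2(\np)$ and $\sig2\neq\Pi^p_2$.
\end{enumerate}
\end{theorem}

In addition, Mahmoud~\cite[Section 1.2]{Mah}, following a draft of Fortnow, reports a recent theorem that $\p^{\np[1]}=\p^{\np[2]}$ implies $\ph=\p^{\np[1]}$. We have not seen its proof. According to~\cite{Mah} that proof does not relativize as it stands, and it is open whether the implication fails relative to some oracle.

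We prove the following.
\begin{enumerate}
\item The hypothesis of Theorem~\ref{t:hhh} implies $\p^{\sig k}=\diff_m(\sig k)$. The reason is that part~2 of Theorem~\ref{t:known} holds at every level of the boolean hierarchy.
\item For $m>1$ the hypothesis implies $\ph=\sig k\sd\diff_{m-1}(\sig{k+1})$, even if $i=k$. For $i<k$ this replaces the $\diff_m(\sig k)$ in part~1 of Theorem~\ref{t:known} by a single $\sig k$ set. For $i=k$ it also saves one $\sig{k+1}$ set.
\item For $m=1$ the hypothesis implies $\ph=\p^{\sig k}$, even if $i=k$. The proof relativizes, so the oracle asked for above does not exist.
\item For all $k>0$ and $m>1$ there is an oracle relative to which $\diff_m(\sig k)$ is closed under complementation and $\diff_{m-1}(\sig{k+1})$ is not. Mahmoud's theorem is the case $k=1$, $m=2$. It follows that the bound in item~2 is optimal for relativizable proofs, as is the range $i<k-1$ in part~4 of Theorem~\ref{t:known}.
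\end{enumerate}

The collapses use Kadin's easy-hard technique~\cite{Kad} and the mind-change technique (see~\cite{BCO,HHHs}), with three additions. First, we let NP machines guess a whole truth assignment to polynomially many formulas, and we show that a reduction on tuples of constant size already bounds the length of chains of such assignments. Second, when $i=k$ the reduction carries an uncontrolled sign bit. We neutralize it by using hard formulas three at a time, since two of three signs agree. Third, we find pseudorandom strings by a search in which every failure exposes a hard formula, which can happen only a constant number of times. The oracle is built by repeatedly thinning out a random set of witnesses. Further sources of ideas are named where they are used.

\section{Main Result: A Downward Translation for Polynomially Many Queries}\label{s:main}

\begin{theorem}\label{t:main}
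Let $m>0$ and $0<i\le k$, and suppose that $\del i\sd\diff_m(\sig k)=\sig i\sd\diff_m(\sig k)$.
\begin{enumerate}
\item $\p^{\sig k}=\del k\sd\diff_m(\sig k)$. If $i<k$, then $\p^{\sig k}=\diff_m(\sig k)=\codiff_m(\sig k)$.
\item If $m=1$, then $\ph=\p^{\sig k}$. If $m>1$, then $\ph=\sig k\sd\diff_{m-1}(\sig{k+1})$.
\end{enumerate}
This holds relative to every oracle.
\end{theorem}

The theorem reduces to three statements about NP, each of which we prove relative to every oracle. Two of them use the hypothesis
\begin{equation}\tag{$H_m$}
\diff_{m+1}(\np)=\p\sd\diff_m(\np).
\end{equation}

\begin{theorem}\label{t:pnp}
If $r>0$ and $\diff_r(\np)=\codiff_r(\np)$, then $\p^{\np}=\diff_r(\np)$.
\end{theorem}

\begin{theorem}\label{t:many}
If $m>1$ and $(H_m)$ holds, then $\ph=\np\sd\diff_{m-1}(\sig2)$.
\end{theorem}

\begin{theorem}\label{t:one}
If $(H_1)$ holds, then $\ph=\p^{\np}$.
\end{theorem}

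\begin{proof}[Proof of Theorem~\ref{t:main}]
If $i<k$, then $\diff_m(\sig k)$ is closed under complementation by Theorem~\ref{t:hhh}. It is also closed under intersection with $\sig k$ sets, so it equals $\diff_{m+1}(\sig k)$. Hence for every $i\le k$,
\[\diff_{m+1}(\sig k)=\del k\sd\diff_m(\sig k);\]
for $i=k$ this is the hypothesis itself. This equality is $(H_m)$ relative to a $\sig{k-1}$-complete oracle, and its right side is closed under complementation. Apply Theorem~\ref{t:pnp} with $r=m+1$, and Theorems~\ref{t:many} and~\ref{t:one}, relative to that oracle.
\end{proof}

In this section and the next, all machines and circuits have access to one arbitrary oracle, which we suppress. A \emph{formula} is a boolean circuit, possibly with oracle gates, and SAT is the set of satisfiable formulas. Let $\Phi_n$ be the set of formulas of size at most $n$; it is closed under fixing inputs to constants. Let $U_n=\Phi_n-\sat$. The parameter $n$ is always given in unary. For a tuple $F$ of formulas, $\#F$ is the number of its satisfiable entries. Congruences are modulo~2, and $L(x)$ is the bit that says whether $x\in L$.

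A \emph{$\cal C$-count} is a function $c$ with a fixed range $\{0,\dots,t\}$ such that each predicate ``$c(x)\ge s$'' is in $\cal C$. Thus the sets in $\diff_t(\sig k)$ are exactly the parities of $\sig k$-counts with that range.

We first recall the easy-hard lemma of~\cite{Kad,CK96} in a convenient form. Assume $\diff_r(\np)=\codiff_r(\np)$. Then there is a polynomial-time map $g$ from $r$-tuples of formulas to $r$-tuples of formulas such that
\[\#g(F)\not\equiv\#F.\]
Call $H\in U_n^j$ \emph{hard} if $\#g(H,F)\le r-j$ for every tuple $F$ of $r-j$ satisfiable formulas from $\Phi_n$. For $H\in\Phi_n^j$ with $j<r$, let $E(H)$ be the set of $\varphi\in\Phi_n$ such that $\#g(H,\varphi,F)\ge r-j$ for some tuple $F$ of $r-j-1$ satisfiable formulas from $\Phi_n$. The relation $\varphi\in E(H)$ is in NP.

\begin{lemma}\label{l:kadin}
The empty tuple is hard, and no $r$-tuple is hard. If $H$ is hard, then $E(H)\subseteq U_n$, and $(H,\varphi)$ is hard for every $\varphi\in U_n-E(H)$.
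\end{lemma}

\begin{proof}
The empty tuple is trivially hard. If $H\in U_n^r$, then $\#g(H)$ is odd and so is not $0$. If $H\in U_n^j$ is hard and a satisfiable $\varphi$ is in $E(H)$ by way of $F$, then $\#g(H,\varphi,F)=r-j=\#(H,\varphi,F)$, which is impossible. The last claim is the definition of hardness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pnp}]
Let $L$ be decided by $M^{\sat}$. We may assume that on input $x$ the machine makes exactly $N$ queries, all in $\Phi_n$, where $N$ and $n$ are polynomials in $|x|$.

\emph{Step 1: the queries can be made parallel.} For $J\subseteq\{1,\dots,N\}$ with $|J|<r$, a \emph{$J$-run} is a nondeterministic simulation of $M(x)$ that keeps a tuple $H$, initially empty. Let $\varphi$ be the $t$th query. If $t\in J$, the run answers no and appends $\varphi$ to $H$. Otherwise it answers yes on guessing a satisfying assignment, answers no on guessing a certificate that $\varphi\in E(H)$, and aborts if it guesses neither. For all $J$ and $t$ we ask whether some $J$-run gets through $t$ queries, and whether some $J$-run finishes and accepts. These are polynomially many NP questions, and we ask them in parallel.

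Call $J$ \emph{safe} if some $J$-run gets through all the queries indexed by $J$ and, in every $J$-run, all answers are correct and $H$ is always hard. By Lemma~\ref{l:kadin}, $\emptyset$ is safe. Let $J$ be safe, and let $t$ be the largest number of queries that a $J$-run gets through. If $t<N$, then query $t+1$ of the true computation is neither satisfiable nor in $E(H)$. By the lemma, appending it to $H$ gives a hard tuple, so $|J|+1<r$ and $J\cup\{t+1\}$ is safe. In fewer than $r$ such steps we reach a safe $J$ with $t=N$. Then $x\in L$ if and only if some $J$-run finishes and accepts.

\emph{Step 2: parallel queries can be absorbed.} By Step~1, from $x$ we can compute a set $Q$ of formulas such that $L(x)={\rm out}(x,Q\cap\sat)$ for a polynomial-time function out. Let $Z$ consist of $Q$ and all entries of the tuples $g(F)$ with $F\in Q^r$. It has polynomial size. For $v\subseteq Z$, let $\#_vF$ be the number of entries of $F$ that lie in $v$. Call $v$ \emph{consistent} if $\#_vg(F)\not\equiv\#_vF$ for all $F\in Q^r$. Consistency can be tested in polynomial time, and $v^*=Z\cap\sat$ is consistent.

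There is no chain $v_0\subseteq\dots\subseteq v_r$ of consistent sets whose intersections with $Q$ are all different. Otherwise choose $F_t\in Q\cap(v_t-v_{t-1})$ for $1\le t\le r$, and let $F=(F_1,\dots,F_r)$. Then $\#_{v_t}F=t$. So $\#_{v_t}g(F)$ is odd for $t=0$, never decreases, and changes parity at each step. It ends above $r$, which is impossible.

Let $c(x)$ be the largest $s\ge0$ for which there are consistent sets $v_1\subseteq\dots\subseteq v_s\subseteq v^*$ with ${\rm out}(x,Q\cap v_t)\equiv t$ for all $t$. We have just seen that $c(x)\le r$. Inclusion in $v^*$ can be certified by satisfying assignments, so $c$ is an NP-count. Finally $L(x)\equiv c(x)$, since otherwise $v^*$ could be appended to a longest chain. Hence $L\in\diff_r(\np)$.
\end{proof}

\section{The Collapse of the Polynomial Hierarchy}

Throughout this section we assume $(H_m)$. Applied to $\diff_{m+1}(\np)$, Lemma~\ref{l:kadin} gives hard tuples of length up to $m$, and we need one fewer. The next lemma shows that a last step is taken only if SAT has small circuits. Its case $m=1$ gives a dichotomy of Buhrman and Fortnow~\cite{BF}.

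\begin{lemma}\label{l:triples}
One can single out, among the sequences $T$ of at most $m$ triples from $\Phi_n$, certain \emph{separating} ones, so that the following hold. Here the \emph{order} of $T$ is its number of triples, and $\rank(n)$ is the largest order of a separating sequence.
\begin{enumerate}
\item The empty sequence is separating, and being separating is a coNP property.
\item Each $T$ determines a set $S_n(T)\subseteq\Phi_n$, and the relation $\varphi\in S_n(T)$ is in NP. If $T$ is separating, then $S_n(T)\subseteq U_n$, with equality if $T$ has order $\rank(n)$.
\item There is a polynomial-time predicate $b_T(\varphi)$ that agrees with SAT on $\Phi_n$ whenever $T$ is separating and has order $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $T$ of order $j$ and $F\in\Phi_n^{m+1-j}$, we define a polynomial-time bit $b_T(F)$ and an NP-count $c_T(F)\in\{0,\dots,m-j\}$ such that
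\begin{equation}\label{e:par}
\#F\equiv b_T(F)+c_T(F)\qquad\text{if $T$ is separating.}
\end{equation}
For the empty sequence they are supplied by $(H_m)$.

Let $j<m$ and $t=m-j$. Call $\varphi,\psi\in\Phi_n$ \emph{$T$-adjacent} if for some $F\in\Phi_n^t$,
\[b_T(\varphi,F)=b_T(\psi,F)\quad\text{and}\quad c_T(\varphi,F)=c_T(\psi,F)=t.\]
This symmetric relation is in NP, as $t$ is the largest possible count. If $T$ is separating, then by~(\ref{e:par}) adjacent formulas are both satisfiable or both unsatisfiable.

Let $T'$ be $T$ followed by $(\varphi_1,\varphi_2,\varphi_3)$. Declare $T'$ separating if $T$ is separating and the three formulas are unsatisfiable and pairwise not $T$-adjacent. This gives part~1. For $F\in\Phi_n^t$, take the first pair $\alpha<\beta$ with $b_T(\varphi_\alpha,F)=b_T(\varphi_\beta,F)$. Let $b_{T'}(F)$ be this common bit, and let
\[c_{T'}(F)=\min\{c_T(\varphi_\alpha,F),\,c_T(\varphi_\beta,F),\,t-1\}.\]
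If $T'$ is separating, then both counts are congruent to $\#F+b_{T'}(F)$, and they are not both $t$. So $c_{T'}(F)$ is one of them, and~(\ref{e:par}) holds for $T'$. At order $m$ the count is $0$, which gives part~3. For that order put $S_n(T)=\{\varphi\in\Phi_n\mid b_T(\varphi)=0\}$.

For $T$ of smaller order, let $S^0=\{\bot\}$, where $\bot$ is the constant false formula. Let $S^{a+1}$ consist of $S^a$ and all $\varphi\in\Phi_n$ such that
\begin{itemize}
\item $\varphi$ is $T$-adjacent to a member of $S^a$, or
\item $\varphi$ has no inputs and is false, or
\item both formulas obtained by fixing the first input of $\varphi$ are in $S^a$.
\end{itemize}
Put $S_n(T)=S^3$. Membership in it is in NP.

Suppose $T$ is separating. Then every $S^a$ is contained in $U_n$. If $S^a\ne U_n$, then a member of $U_n-S^a$ with the fewest inputs lies in $S^{a+1}$. So if $S^3\ne U_n$, there are $\varphi\in S^2-S^1$ and $\psi\in U_n-S^3$. No two of $\bot,\varphi,\psi$ are adjacent, so $T$ has a separating extension. This proves part~2.
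\end{proof}

Encode the sequences of $m$ triples from $\Phi_n$ by the strings in $\{0,1\}^\ell$, where $\ell$ is a polynomial in $n$ and $|\Phi_n|<2^\ell$. Strings that are not codes stand for a fixed sequence. We call all these strings \emph{candidates for $n$}. A candidate $T$ \emph{solves} $\varphi$ if prefix search, using $b_T$ in place of SAT, finds a satisfying assignment of $\varphi$. This can be checked in polynomial time. If $\rank(n)=m$, then some candidate solves every satisfiable formula in $\Phi_n$.

A \emph{cover} for $n$ is a list of candidates such that every satisfiable formula in $\Phi_n$ is solved by one of them. It yields a polynomial-time test for $U_n$. An \emph{obstruction} for $n$ is a list of formulas in $\Phi_n$, given with satisfying assignments, such that no candidate solves them all. Its existence implies $\rank(n)<m$. Both properties are in coNP. The following is the halving argument of~\cite{BCG,FPS}.

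\begin{lemma}\label{l:half}
Every $n$ has a cover or an obstruction with at most $\ell+1$ entries.
\end{lemma}

\begin{proof}
Let $V$ be the set of all candidates. While $V$ is nonempty and some satisfiable $\varphi\in\Phi_n$ is solved by at most half of $V$, record $\varphi$ and keep only the candidates that solve it. If $V$ becomes empty, the recorded formulas are an obstruction. Otherwise, $\ell$ random members of $V$ all fail on a given satisfiable formula with probability below $2^{-\ell}$, so some choice of them is a cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:many}]
We begin with the known fact that $\ph=\p^{\sig2}$. Write a $\sig3$ predicate as $(\exists y)(\forall z)[\varphi_{x,y,z}\in\sat]$ with all $\varphi_{x,y,z}\in\Phi_n$. Compute $\rank(n)$ by $\sig2$ queries. Then ask the $\sig2$ question whether there are a separating $T$ of that order and a $y$ such that $\varphi_{x,y,z}\notin S_n(T)$ for all $z$. So $\sig3\subseteq\p^{\sig2}$.

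Now let $L\in\ph$ be decided by a clocked $\p^{\sig2}$ machine. For a polynomially bounded $n$, each query $q$ that it can make on input $x$ asks whether $\varphi_{q,y}\in U_n$ for some $y$, where all $\varphi_{q,y}$ are in $\Phi_n$. Let $a(x,S)$ be its output when $U_n$ is replaced by $S$ in these questions. Then $a(x,S)=L(x)$ whenever $S\cap\Phi_n=U_n$. If $S$ is one of the sets $S_\nu(T)$, or is the set of formulas solved by no member of a given list of candidates, then $a(x,S)$ is computable in polynomial time with a SAT oracle. We call $a(x,S)$ the \emph{verdict} of $T$ or of the list.

Choose a polynomially bounded $n'\ge n$ such that the computation of $a(x,S_n(\emptyset))$ queries only formulas in $\Phi_{n'}$. Let $D$ be the NP set of those $x$ for which this computation has an accepting path whose yes answers are in SAT and whose no answers are in $S_{n'}(\emptyset)$. Put $\rho=\max\{\rank(n),\rank(n')\}$. If $\rho=0$, then $D(x)=L(x)$.

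A \emph{hint} is a sequence of order between $1$ and $m-1$ that is separating for a specified one of $n$ and $n'$. An \emph{$s$-chain} is a list of $s$ hints of strictly increasing order in which the $t$th verdict is congruent to $D(x)+t$. In what follows, covers and obstructions have the size bound of Lemma~\ref{l:half}. Define:
\begin{itemize}
\item $c_1(x)$ is the largest $s$ for which there is an $s$-chain, provided that both $n$ and $n'$ have obstructions, and is $0$ otherwise;
\item $c_2(x)$ is $1$ if $n$ or $n'$ has a cover whose verdict differs from $D(x)$, and is $0$ otherwise.
\end{itemize}
Both are $\sig2$-counts. As $m>1$, so is $c=\max\{c_1,c_2\}$, with range $\{0,\dots,m-1\}$.

Suppose both obstructions exist, so that $\rho<m$. We claim that $c_1(x)\equiv D(x)+L(x)$. If $\rho=0$, there are no hints and the claim is clear. If $\rho>0$, there is a hint of order $\rho$, and every such hint has verdict $L(x)$. If the claim failed, a longest chain would be empty or would end in a wrong verdict, and a hint of order $\rho$ could be appended to it.

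If $n$ or $n'$ has a cover, then $c_2(x)\equiv D(x)+L(x)$, since every cover has verdict $L(x)$.

By Lemma~\ref{l:half} at least one of these two situations occurs, and the count belonging to a situation that does not occur is $0$. Hence $L(x)\equiv D(x)+c(x)$, and $L\in\np\sd\diff_{m-1}(\sig2)$.
\end{proof}

For $m=1$ it is not enough to guess a cover. We must find one, and for that we use the following lemma, whose proof we postpone.

\begin{lemma}\label{l:prg}
Suppose $\diff_r(\np)=\codiff_r(\np)$ for some $r$. Then a polynomial-time algorithm with a SAT oracle, given $1^s$, outputs a list $R$ of $s$-bit strings such that the fractions of $R$ and of $\{0,1\}^s$ accepted by any circuit of size at most $s$ differ by at most $1/8$.
\end{lemma}

The search below is the learning algorithm of Bshouty et al.~\cite{BCG}. Using small circuits for SAT to do its sampling follows Chakaravarthy and Roy~\cite{CR}. Derandomizing such a procedure through range avoidance appears in work of Hirsch and Volkovich (see~\cite{HV}).

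\begin{proof}[Proof of Theorem~\ref{t:one}]
By $(H_1)$, $\diff_2(\np)$ is closed under complementation, so Lemma~\ref{l:prg} applies. Fix $n$. We keep a list $\Gamma$ of at most $15\ell$ satisfiable formulas from $\Phi_n$, initially empty. Let $V\subseteq\{0,1\}^\ell$ be the set of candidates that solve all of them.

For an affine map $h\colon{\rm GF}(2)^\ell\to{\rm GF}(2)^\ell$ and $0\le j\le\ell$, let $\chi_{h,j}$ be a formula whose satisfying assignments are the $T\in V$ for which the first $j$ bits of $h(T)$ are $0$. Choose a polynomially bounded $n'\ge n$ such that all these formulas, for all $\Gamma$, are in $\Phi_{n'}$. For a candidate $T'$ for $n'$ and for $\varphi\in\Phi_n$, consider two tests on $h$:
\begin{itemize}
\item[(a)] $T'$ solves $\chi_{h,j}$;
\item[(b)] $T'$ solves $\chi_{h,j}$, and the member of $V$ that it finds does not solve $\varphi$.
\end{itemize}
These tests have circuits of a fixed polynomial size $s$. Compute the list $R$ of Lemma~\ref{l:prg}, and read its members as affine maps.

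Repeat the following at most $15\ell$ times, using the SAT oracle. Find the largest $j$ for which some $T'$ passes test~(a) on at least half of $R$, and find such a $T'$. Let $W$ list the members of $V$ that it finds on $R$. If $W$ is a cover, output it. Otherwise find a satisfiable $\varphi\in\Phi_n$ that no member of $W$ solves, and add it to $\Gamma$. Report failure if no $j$ exists or if the rounds run out.

We claim that the search succeeds if $\rank(n)=\rank(n')=1$. In that case $V$ is never empty, and some $T'$ solves every satisfiable $\chi_{h,j}$. The formula $\chi_{h,0}$ is always satisfiable. If $2^j\le|V|/4$, then by pairwise independence and Chebyshev's inequality $\chi_{h,j}$ is satisfiable for at least $3/4$ of all $h$. This $T'$ then passes~(a) on at least $5/8$ of $R$. So the $j$ chosen by the algorithm exists and satisfies $2^j>|V|/8$.

Suppose a formula $\varphi$ is added, and let $K$ be the set of members of $V$ that do not solve it. For the chosen $j$ and $T'$, test~(b) accepts at least half of $R$, and hence at least $3/8$ of all $h$. It accepts at most a fraction $|K|2^{-j}$ of all $h$. So $|K|>(3/64)|V|$. As $(61/64)^{15}<1/2$, adding $15\ell$ formulas would empty $V$. This proves the claim.

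Finally, write a $\sig2$ predicate as $(\exists y)[\varphi_{x,y}\in U_n]$, and run the search. If it finds a cover, we have a polynomial-time test for $U_n$. If it fails, then $\rank(n)=0$ or $\rank(n')=0$, and so
\[U_n=\Phi_n\cap\bigl(S_n(\emptyset)\cup S_{n'}(\emptyset)\bigr).\]
In either case one more NP query decides the predicate. Thus $\sig2\subseteq\p^{\np}$, and $\ph=\p^{\np}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:prg}]
We use the theorem of Impagliazzo and Wigderson~\cite{IW} in the following form. There are a constant $e$ and a polynomial-time algorithm that outputs a list as required, when given $1^s$ and the truth table of a function of $a=e\lceil\log s\rceil$ bits that has no circuits of size $2^{a/2}$. This remains true when both kinds of circuits have gates for an arbitrary oracle~\cite{KvM}.

Let $N=2^{a-1}$. For large $s$, every $a$-input circuit of size at most $2^{a/2}$ has an $N$-bit description. Let $f\colon\{0,1\}^N\to\{0,1\}^{2N}$ map descriptions to truth tables. It suffices to find a string outside the range of $f$. We adapt the tree argument of Paris, Wilkie, and Woods~\cite{PWW} (see also~\cite{Kor}).

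Write $f(u)=f_0(u)f_1(u)$ with halves of length $N$. For a word $v=v_1\cdots v_t$ let $f_v=f_{v_t}\circ\dots\circ f_{v_1}$, which is the identity if $t=0$. For $x\in\{0,1\}^N$ let $d(x)$ be the bitwise complement of $f_x(x)$. For $|w|\le N$, call $u$ a \emph{seed} for $w$ if $f_v(u)=d(wv)$ for all $v$ of length $N-|w|$. This says that an easily constructed formula $\psi_{w,u}$, with input $v$, is unsatisfiable. Choose a polynomially bounded $n$ such that all these formulas are in $\Phi_n$. Three facts are immediate.
\begin{itemize}
\item If $|w|=N$, then $d(w)$ is a seed for $w$.
\item If $u_0$ and $u_1$ are seeds for $w0$ and $w1$, and $f(u)=u_0u_1$, then $u$ is a seed for $w$.
\item The empty word has no seed $u$, as $v=u$ shows.
\end{itemize}

Keep a hard tuple $H$, initially empty. Call $w$ \emph{certified} if $\psi_{w,u}\in E(H)$ for some $u$. This is an NP property, and by Lemma~\ref{l:kadin} any such $u$ is a seed. So the empty word is not certified. Starting from it, move to an uncertified one-bit extension of length at most $N$ as long as there is one. Let $w$ be the word reached.

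If $|w|=N$, put $u=d(w)$. Otherwise $w0$ and $w1$ are certified, and we find seeds $u_0,u_1$ for them. If $u_0u_1$ is outside the range of $f$, we are done. If not, we find $u$ with $f(u)=u_0u_1$. In both remaining cases $u$ is a seed for the uncertified word $w$, so $\psi_{w,u}\in U_n-E(H)$. Append this formula to $H$ and start again. By Lemma~\ref{l:kadin} there are fewer than $r$ restarts.
\end{proof}

\section{Optimality in Relativized Worlds}

\begin{theorem}\label{t:oracle}
For each $k>0$ and $m>1$ there is an oracle relative to which $\diff_m(\sig k)=\codiff_m(\sig k)$ and $\diff_{m-1}(\sig{k+1})\ne\codiff_{m-1}(\sig{k+1})$.
\end{theorem}

\begin{corollary}\label{c:opt}
Relative to this oracle, the hypothesis of Theorem~\ref{t:main} holds for every $i\le k$, and yet:
\begin{enumerate}
\item $\p^{\sig k}\ne\sig{k+1}$;
\item $\ph\ne\del k\sd\diff_{m-1}(\sig{k+1})$, and in particular $\ph\ne\ttq{\sig{k+1}}{(m-1)}$;
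\item $\sig k\sd\diff_{m-1}(\sig{k+1})$ is closed under complementation;
\item $\del{k+1}\sd\diff_{m-1}(\sig{k+1})=\sig{k+1}\sd\diff_{m-1}(\sig{k+1})$.
\end{enumerate}
\end{corollary}

\begin{proof}
The hypothesis holds because the boolean hierarchy over $\sig k$ equals $\diff_m(\sig k)$. By Theorem~\ref{t:main}, the classes in parts~3 and~4 all equal PH. Equality in part~1 would make $\diff_{m-1}(\sig{k+1})$ closed under complementation. By Theorem~\ref{t:hhh}, so would equality in part~2.
\end{proof}

We first prove the case $k=1$ of Theorem~\ref{t:oracle} on top of an arbitrary base oracle, and then lift it. The coding by nonempty rows is of the same kind as Mahmoud's~\cite{Mah}. His construction prepares for the deletion of one test row. Ours must survive $m-1$ deletions in succession and uses a different method.

\begin{theorem}\label{t:base}
For each $m>1$ and each set $R$ there is a set $B$ such that, relative to $R\oplus B$, $\diff_m(\np)=\codiff_m(\np)$ and $\diff_{m-1}(\sig2)\ne\codiff_{m-1}(\sig2)$.
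\end{theorem}

\begin{proof}
\emph{The coding.} The \emph{levels} are the numbers $\lambda=2,4,16,\dots$, each the square of the one before. On level $\lambda$ we reserve \emph{rows}, each consisting of $2^{(m+2)\lambda}$ strings called \emph{cells}. All rows are disjoint and addressable in polynomial time, and cells on level $\lambda$ have length $O(\lambda)$ and greater than $\lambda$. Each $x\in\{0,1\}^\lambda$ has a \emph{block} of $m$ rows, numbered $1,\dots,m$. There are also $m-1$ \emph{groups} of $2^\lambda$ \emph{test rows}. A row is \emph{empty} if it misses $B$.

Read $x$ as a description of $m$ nondeterministic oracle computations, each clocked to $\lambda$ steps, and let $\gamma(x)$ be the number that accept. It depends only on $R$ and on lower levels. Call $B$ \emph{legal} if, for every $x$, the number of nonempty rows in the block of $x$ has parity opposite to $\gamma(x)$. By padding, $\{x\mid\gamma(x)\text{ is even}\}$ is hard for $\codiff_m(\np)$. If $B$ is legal, this set is in $\diff_m(\np)$, and the first claim follows. Levels can always be filled legally in increasing order.

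The set
\[L=\{0^\lambda\mid\text{an odd number of the groups on level $\lambda$ contain an empty row}\}\]
is in $\diff_{m-1}(\sig2)$. We diagonalize against each tuple of $m-1$ clocked $\sig2$ machines, making it false that an odd number of them accept exactly the inputs outside $L$. Let the machines of the current tuple run in time $n^d$. Choose a large unused level $n$, and fill and fix all lower levels legally. The \emph{window} consists of the levels $\lambda$ with $n\le\lambda\le n^d$. There are at most $1+\log d$ of them, and the machines see no higher level on input $0^n$.

Below, poly denotes polynomials in $n$ that depend only on $m$ and $d$. Boundedly many of them occur, and $n$ is chosen after them. An event is \emph{sizable} if its probability is at least $2^{-\rm poly}$. A \emph{CNF} is a formula in conjunctive normal form, of any size, whose clauses have at most $w=n^d$ literals and whose variables are cells of the window.

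\emph{Random worlds.} Put $p_{m-1}=2^{-(m+1)n}$, and define $p_{m-2},\dots,p_0$ by $1-p_j=(1-p_{j+1})^{2^n}$. All these numbers are at most $2^{-2n}$. For $0\le j<m$, a \emph{$j$-plan} consists of
\begin{itemize}
\item polynomially many \emph{held} blocks $x$ in the window, each with a number $c(x)\in\{0,\dots,m\}$, and
\item $j$ \emph{deleted} test rows on level $n$, one from each of the groups $1,\dots,j$.
\end{itemize}
A plan generates a random \emph{world}, level by level. For a block that is not held, let $c(x)$ be the member of $\{m-1-j,\,m-j\}$ with parity opposite to $\gamma(x)$. The \emph{active} rows are rows $1,\dots,c(x)$ of each block and the undeleted test rows on level $n$. Each cell of an active row enters $B$ independently with probability $p_j$, and no other cell of the window does.

The world is \emph{sound} if $c(x)\not\equiv\gamma(x)$ for every held block. An active row on level $\lambda$ is empty with probability at most $\exp(-2^\lambda)$. So a sizable event stays sizable if we require all active rows to be nonempty. A sound world with this property is legal, and exactly $j$ of its groups on level $n$ contain an empty row.

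\begin{lemma}\label{l:step}
Let $j<m-1$, and let $\Psi$ be a CNF. If ``the world is sound and satisfies $\Psi$'' is sizable for some $j$-plan, then it is sizable for some $(j+1)$-plan.
\end{lemma}

We finish the proof before proving this lemma. Suppose we have a $j$-plan and a CNF $\Psi_j$ such that sound worlds satisfying $\Psi_j$ form a sizable event, and at least $j$ machines accept $0^n$ in every world that satisfies $\Psi_j$. For $j=0$ the empty plan and the empty CNF will do. Consider the worlds of this event that have no empty active row.

If in one of them the number of accepting machines is congruent to $j$, adopt that world. It is legal and defeats the tuple. Otherwise at least $j+1$ machines accept in each of them, and so $j<m-1$. There are only $2^{\rm poly}$ choices of $j+1$ machines and existential witnesses for them, so one choice works for a sizable set of these worlds. That these witnesses succeed is expressed by a CNF $\Psi_{j+1}$. Lemma~\ref{l:step} supplies the next plan. The process cannot continue past $j=m-1$, so the tuple is defeated.
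\end{proof}

Lemma~\ref{l:step} rests on a fact about CNFs under thinning. Identify an assignment with its set of true variables, and let $\mu_p$ make each variable true independently with probability $p$.

\begin{lemma}\label{l:thin}
Let $n$ be sufficiently large, let $w,\delta\le2^{n/4}$ be positive integers, and let $0<p\le2^{-2n}$ and $1-p=(1-p')^{2^n}$. Let $\Psi$ be a CNF of width at most $w$ on a finite set $X$ of variables, with $\mu_p(\Psi)\ge2^{-\delta}$. Then there is a set $Y\subseteq X$ with $|Y|\le\delta$ such that, with probability at least $1/2$ over $\kappa\sim\mu_{p'}$ on $X-Y$, every set between $Y$ and $Y\cup\kappa$ satisfies $\Psi$.
\end{lemma}

\begin{proof}
Let $O\sim\mu_p$, and choose $Y$ to maximize $2^{-|Y|}\Pr[Y\cup O\models\Psi]$. Then $|Y|\le\delta$. Set the variables of $Y$ true, and from now on work with the restricted formula on $X-Y$. By maximality, $\alpha=\mu_p(\Psi)\ge2^{-\delta}$, and
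\begin{equation}\label{e:spread}
\Pr[y\in O\text{ and }O\models\Psi]\le2p\alpha\qquad\text{for every variable $y$.}
\end{equation}
If $A$ violates $\Psi$, let $S(A)$ be the set of variables that occur positively in the first violated clause; otherwise let $S(A)=\emptyset$. Note that $S(A)\cap A=\emptyset$, and that every satisfying superset of a violating set $A$ meets $S(A)$. Let $\beta$ be the probability that $\kappa\sim\mu_{p'}$ violates $\Psi$.

If some subset of $\kappa$ violates $\Psi$, take a maximal such subset $A$. Adding any one element of $\kappa-A$ satisfies $\Psi$, so $\kappa-A\subseteq S(A)$. The probability that some subset of $\kappa$ violates $\Psi$ is therefore at most
\[\sum_{A\not\models\Psi}\ \sum_{D\subseteq S(A)}\mu_{p'}(A\cup D)\le(1-p')^{-w}\beta\le2\beta.\]
So it suffices to show that $\beta\le1/4$. Suppose not.

Call $y$ \emph{heavy} if $\Pr[y\in S(\kappa)]>2^{-n}$, and \emph{light} otherwise. There are at most $w2^n$ heavy variables. Write $O=\kappa_1\cup\dots\cup\kappa_Q$, where $Q=2^n$ and the $\kappa_t$ are independent samples from $\mu_{p'}$. By~(\ref{e:spread}), the probability that $O$ satisfies $\Psi$ and contains a heavy variable is at most $2pw2^n\alpha\le\alpha/4$. By Hoeffding's inequality, the probability that fewer than $Q/5$ of the $\kappa_t$ violate $\Psi$ is at most $e^{-Q/200}\le\alpha/4$.

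Hence, with probability at least $\alpha/2$, there are at least $Q/5$ indices $t$ for each of which some $\kappa_{\pi(t)}$ with $\pi(t)\ne t$ contains a light variable of $S(\kappa_t)$. The graph with edges $\{t,\pi(t)\}$ is 3-colorable, since no subgraph has more edges than vertices. So at least $Q/15$ of these indices form a set $I$ with $\pi(I)\cap I=\emptyset$. A random sequence of $\delta$ distinct indices lies in $I$ with probability at least $16^{-\delta}$. By symmetry among the indices, the event
\[{\cal E}\colon\quad\text{for every $t\le\delta$, the set }O'=\textstyle\bigcup_{t'>\delta}\kappa_{t'}\text{ contains a light variable of }S(\kappa_t)\]
has probability at least $16^{-\delta}\alpha/2\ge64^{-\delta}$.

Now, for $t=1,\dots,\delta$ in turn, expose $\kappa_t$ and then expose $O'$ on the light variables of $S(\kappa_t)$. Before step $t$, fewer than $\delta w$ variables of $O'$ have been exposed, and all are light. So $S(\kappa_t)$ contains one of them with probability at most $\delta w2^{-n}$. If it does not, one of its light variables lies in $O'$ with probability at most $wp$. Thus $\Pr[{\cal E}]\le(\delta w2^{-n}+wp)^\delta<64^{-\delta}$, a contradiction.
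\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:step}]
We prove the statement for worlds and plans restricted to the first $t$ levels of the window, by induction on $t$. The case $t=0$ is trivial. Let $u$ denote the part of a world on the first $t-1$ levels, and call level number $t$ the \emph{top}. Soundness, and the set of active rows on the top, depend only on $u$.

There are a polynomial $\delta$ and a sizable set of $u$ such that, given $u$, the old world is sound and satisfies $\Psi$ with probability at least $2^{-\delta}$. For each such $u$, apply Lemma~\ref{l:thin} with $p=p_j$ and $p'=p_{j+1}$ to the CNF that $\Psi$ induces on the cells of the active top rows. This gives a set $Y$. Hold every top block that was already held or that meets $Y$.

Record $Y$ and the held top blocks. For each of these blocks $x$, also record $c(x)$, which of its $m$ computations accept, and one accepting path for each that does. The record has polynomial length, so a sizable set $G$ of the $u$ share one record. It determines the top part of the new plan: the held blocks keep their recorded numbers $c(x)$, and if $t=1$ we also delete a test row of group $j+1$ that misses $Y$.

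Let $\Theta$ be the CNF on the lower levels which says that the recorded paths accept and that the other computations of the held top blocks reject. Every $u\in G$ satisfies $\Theta$, and $\Theta$ implies $c(x)\not\equiv\gamma(x)$ for all held top blocks.

Let $X'$ consist of the top cells in rows $1,\dots,c(x)$ of the held blocks, in rows $1,\dots,m-1-j$ of the other blocks, and, if $t=1$, in the test rows not deleted by the old plan. Three properties are immediate.
\begin{itemize}
\item All these rows are active under the old plan for every $u\in G$.
\item Every top row that can be active under the new plan is among them.
\item Every row that meets $Y$ is always active under the new plan.
\end{itemize}
For $\kappa\subseteq X'-Y$, define a CNF on the lower levels by
\[\Psi_\kappa(u)=\Theta(u)\wedge\bigwedge_{\kappa'\subseteq\kappa}\Psi(u,\,Y\cup\kappa').\]
Let $\kappa\sim\mu_{p_{j+1}}$. By the choice of $Y$, each $u\in G$ satisfies $\Psi_\kappa$ with probability at least $1/2$. So for a sizable set of $\kappa$, the old lower world is sound and satisfies $\Psi_\kappa$ with sizable probability. The induction hypothesis gives a $(j+1)$-plan on the lower levels for each such $\kappa$. There are only $2^{\rm poly}$ plans, so one plan serves a sizable set of $\kappa$. Take it as the lower part of the new plan.

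The top of the new world can be generated by choosing each cell of $X'$ with probability $p_{j+1}$, independently of the lower levels, and then discarding the cells in inactive rows. With sizable probability the chosen set is $Y\cup\kappa$, where the lower world is sound and satisfies $\Psi_\kappa$; requiring all of $Y$ to be chosen costs only a factor $p_{j+1}^{|Y|}$. The top is then $Y\cup\kappa'$ for some $\kappa'\subseteq\kappa$. So the whole world is sound and satisfies $\Psi$.
\end{proof}

It remains to pass to larger $k$. The next lemma shifts a relativized polynomial hierarchy up by one level. It is in the tradition of H{\aa}stad~\cite{Has} and Ko~\cite{Ko}.

\begin{lemma}\label{l:lift}
For every set $R_0$ there is a set $R$ such that for every set $B$ there is a set $B_0$ with $\Sigma_{j+1}^{p,R_0\oplus B_0}=\Sigma_j^{p,R\oplus B}$ for all $j\ge1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:oracle}]
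Start with $R_0=\emptyset$, and let $R_{t+1}$ be the set that Lemma~\ref{l:lift} assigns to $R_t$. Apply Theorem~\ref{t:base} to $R_{k-1}$. Then use the conclusion of Lemma~\ref{l:lift} $k-1$ times to return to $R_0$. This turns NP into $\sig k$ and $\sig2$ into $\sig{k+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:lift}]
For each string $s$ reserve a \emph{gadget} of $4^{|s|}$ rows, each with $4^{|s|}$ cells, which are strings of length at least $|s|$ and $O(|s|+1)$. Independently, make each of its rows \emph{live} with probability $2^{-|s|}$ (and otherwise \emph{dead}), and \emph{mark} each of its cells with probability $2^{-|s|}$. Unmarked cells get the value $1$, and marked cells in dead rows get $0$. The marked cells in a live row $r$ all get the value of one variable $y_r$.

We need a switching lemma for this projection (compare~\cite{Has,RST}). \emph{Suppose a DNF of width $w$ involves only gadgets with $2^{-|s|}\le q$, where $wq\le1/4$. Then, except with probability $(16wq)^D$, it is computed by a decision tree of depth less than $D$ in the $y_r$.} We use Razborov's encoding method (see~\cite{Bea}).

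Regard the marked cells of live rows as unassigned. The tree takes the first term not yet falsified and queries all rows that have an unassigned cell in it. It repeats this until a term is satisfied or none remains. Suppose that for an outcome $\rho$ some path makes $D$ queries, and keep only the first $D$. Obtain $\rho^*$ by making each queried row dead and unmarking those of its marked cells that occur positively in the term that caused the query. As a partial assignment, $\rho^*$ extends $\rho$ and does not falsify the first term used. So that term is the first one not falsified by $\rho^*$.

For each query, write down a position of its row in the term, whether it is the last query for that term, its answer, and the positions of the cells that were unmarked. With these data we can restore the rows of the first term, assign them as on the path, find the second term in the same way, and eventually recover $\rho$. If $e$ cells were unmarked, then $\Pr[\rho]\le(2q)^{D+e}\Pr[\rho^*]$. Summing over $\rho^*$ and the data gives at most $\bigl(4w\cdot2q\,(1+2q)^w\bigr)^D\le(16wq)^D$, as claimed.

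A function $V$ from strings to bits now defines a set $B_0$, by putting $y_r=V(s)$ for all live rows $r$ of gadget $s$. By the Borel--Cantelli lemma, almost surely all but finitely many gadgets have a live row and have a marked cell in every row. Such a gadget has a row contained in $B_0$ if and only if $V(s)=1$.

Let $K$ be the canonical complete set for $\np^{R_0\oplus B_0}$. For $|z|=N$, the condition $z\in K$ is a DNF of width at most $N$ in the cells. Call gadget $s$ \emph{small} if $2^{|s|}<N^2$. There are at most $2N^2$ small gadgets. Condition on the outcome in them, and for each setting of $V$ on them apply the switching lemma with $q=N^{-2}$ and $D=3N^2$. For large $N$, the probability of a failure for some $z$ and some setting is at most $2^N2^{2N^2}2^{-3N^2}$, which is summable.

So we can fix an outcome with only finitely many exceptional gadgets, and such that for all long enough $z$ the condition $z\in K$ has a decision tree over $V$ of depth at most $5|z|^2$. Let $R$ encode the labels of the nodes of these trees, indexed by $z$ and by the answers leading to the node. This set does not depend on $V$.

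Given $B$, let $X=R\oplus B$, and put $V(s1)=X(s)$ and $V(s0)=1-X(s)$. With $A=R_0\oplus B_0$, the trees give $\np^A\subseteq\p^X$, and the gadgets give $X\in\Sigma_2^{p,A}\cap\Pi_2^{p,A}$. Hence $\Sigma_2^{p,A}=\np^X$, and the higher levels follow by induction.
\end{proof}

\section{Conclusions}

Under the hypothesis of Theorem~\ref{t:hhh}, polynomially many adaptive queries to $\sig k$ fall to $\diff_m(\sig k)$. Taking $i=1$ in Theorem~\ref{t:main} gives a statement about bounded queries with no restriction on $k$.

\begin{corollary}
Let $m,k>0$. Relative to every oracle,
\[\ttq{\sig k}{m}=\ttq{\sig k}{(m+1)}\ \Longrightarrow\ \p^{\sig k}=\ttq{\sig k}{m}.\]
Under the same hypothesis, $\ph=\ttq{\sig k}{1}$ if $m=1$, and $\ph=\sig k\sd\diff_{m-1}(\sig{k+1})$ if $m>1$.
\end{corollary}

The strongest statement one could hope for is that the hypothesis of Theorem~\ref{t:hhh} gives $\ph=\diff_m(\sig k)$ for every $m$. Corollary~\ref{c:opt} rules out a relativizable proof of this for all $m>1$. It shows that such proofs cannot replace $\p^{\sig k}$ by $\sig{k+1}$ in the first part of Theorem~\ref{t:main}. In the second part they can neither lower the index $m-1$ nor replace $\sig k$ by $\del k$.

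Parts~3 and~4 of Corollary~\ref{c:opt} concern the ranges of the earlier theorems. After reindexing, they show for all $m>0$ and $k>1$ that relativizable proofs cannot extend part~4 of Theorem~\ref{t:known} to $i=k-1$, or the conclusion of Theorem~\ref{t:hhh} to $i=k$. For $m=k=1$ the latter limitation is due to Buhrman and Fortnow~\cite{BF}. Whether nonrelativizing methods can go further remains open.

\end{document}
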